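\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Semi-SICs with unequal traces exist only for qubits]{Semi-SICs with unequal traces exist only for qubits}
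\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-SIC is an informationally complete measurement on $\C^d$ with $d^2$ rank-one effects whose pairwise overlaps are equal. Unlike a SIC, it is not required to have effects of equal trace. Geng, Golubeva, and Gour found a one-parameter family of semi-SICs for $d=2$ and asked whether the traces can be unequal in any higher dimension. We prove that they cannot. In fact, for $d\ge3$, every operator basis of positive rank-one operators with equal pairwise overlaps is a multiple of a SIC, even if it is not assumed to sum to the identity. We then consider equioverlapping measurements, which may have any number $n$ of outcomes. We show that unequal traces force $n\le(d-1)^2+1$ for $d\ge4$ and $n\le7$ for $d=3$; the latter bound is attained. It follows that the Singer--Zauner gap for equiangular tight frames holds without the equal-norm hypothesis. Finally, we prove the real analogue $n\le\max\{2d,\,d(d-1)/2+1\}$, which is attained for $d=7$.
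\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A SIC, or symmetric informationally complete measurement, is a resolution of the identity on $\C^d$ into $d^2$ rank-one operators with equal traces and equal pairwise overlaps \cite{Zauner,Renes}. SICs attain Gerzon's bound on the number of equiangular lines \cite{LS}, and they are optimal for linear state tomography \cite{Scott}. Geng, Golubeva, and Gour \cite{GGG} noticed that for a qubit the condition on the traces is independent of the other conditions. They called the measurements obtained by omitting it \emph{semi-SICs}. In this paper we show that the qubit is the only system for which omitting it makes a difference. We also show that the condition remains redundant for measurements with somewhat fewer than $d^2$ outcomes.

Let $\K$ be $\R$ or $\C$, and let $\Herm(\K^d)$ be the real vector space of self-adjoint operators on $\K^d$, with inner product $\Tr(XY)$. Its dimension is $d^2$ if $\K=\C$ and $d(d+1)/2$ if $\K=\R$. Inner products of vectors are conjugate-linear in the first argument.

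\begin{defn}[Equioverlapping family and measurement; uniformity]\label{def:eom}
Let $v_1,\dots,v_n\in\K^d$ be nonzero vectors, and put $E_x=v_xv_x^\dagger$. The operators $E_x$ form an \emph{equioverlapping family} if there is a constant $b$ such that
\begin{equation}
\Tr(E_xE_y)=|\la v_x,v_y\ra|^2=b\qquad\text{for all }x\ne y.
\end{equation}
They form an \emph{equioverlapping measurement} with $n$ \emph{outcomes} if also $\sum_xE_x=I$. The family is \emph{uniform} if the traces $a_x=\Tr E_x$ are all equal, and \emph{nonuniform} otherwise.
\end{defn}

\begin{rmk}
The name \emph{equioverlapping measurement} is due to Feng and Luo \cite{FL}. Up to scaling, the uniform ones with $n>d$ are the equiangular tight frames. We do not require the lines $\K v_x$ to be distinct.
\end{rmk}

\begin{defn}[Semi-SIC, SIC]\label{def:semisic}
A \emph{semi-SIC} is an equioverlapping measurement on $\C^d$ whose elements form a basis of $\Herm(\C^d)$. A \emph{SIC} is a uniform semi-SIC.
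\end{defn}

The following question was left open in \cite{GGG}.

\begin{question}[Geng--Golubeva--Gour]\label{q:main}
Is there a nonuniform semi-SIC in some dimension $d\ge3$?
\end{question}

In dimension $2$ the semi-SICs are classified in \cite{GGG}: there is one, up to equivalence, for each $b\in(1/16,1/12]$. They have since been studied in connection with self-testing \cite{DPV} and decoherence \cite{MTK}. For $d\ge3$, it is shown in \cite{GGG} that the traces take at most two values and that only $d-1$ values of $b$ are possible for a nonuniform semi-SIC. General equioverlapping measurements are investigated in \cite{FL,FLZG}, and those on a qutrit in \cite{ZGFLL}. Our first result answers Question~\ref{q:main} in every dimension.

\begin{thm}\label{thm:semisic}
For $d\ge3$, every semi-SIC in $\C^d$ is a SIC.
\end{thm}

This is a special case of each of two stronger statements, Theorems~\ref{thm:rigidity} and~\ref{thm:complex} below. The first keeps the hypothesis that the $E_x$ are a basis and drops the normalization $\sum_xE_x=I$. The second keeps the normalization and allows fewer outcomes.

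\subsection{The main theorems: rigidity}\label{ssec:main1}

\begin{thm}\label{thm:rigidity}
Let $d\ge3$, and let $\{E_x\}$ be an equioverlapping family which is a basis of $\Herm(\K^d)$. Then the family is uniform, and $\sum_xE_x$ is a multiple of $I$.
\end{thm}
\begin{proof}
See Section~\ref{sec:rigidity}.
\end{proof}

Because no normalization is assumed, the theorem can be read as a statement about pure states.

\begin{cor}\label{cor:factor}
Let $d\ge3$, and let $\psi_1,\dots,\psi_{d^2}\in\C^d$ be unit vectors whose projectors are linearly independent. Suppose that there are positive numbers $c_x$ with $|\la\psi_x,\psi_y\ra|=c_xc_y$ for all $x\ne y$. Then the operators $\psi_x\psi_x^\dagger/d$ form a SIC.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:rigidity} to the vectors $v_x=\psi_x/c_x$.
\end{proof}

\subsection{The main theorems: number of outcomes}\label{ssec:main2}

For uniform measurements with $d\ge2$, Gerzon's bound states that $n\le d^2$. Fickus, Jasper, and Mixon recently proved that there is a gap below this value.

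\begin{thm}[Singer--Zauner gap {\cite[Thm.~1]{FJM}}]\label{thm:fjm}
There is no equiangular tight frame of $n$ vectors in $\C^d$ with $d^2-d+1<n<d^2$.
\end{thm}

The lower endpoint $d^2-d+1$ is attained by Singer difference sets whenever $d-1$ is a prime power. For nonuniform measurements we know of no earlier bound below $d^2$ that is valid in general dimension. We prove one which, for $d\ge4$, lies below the gap.

\begin{thm}\label{thm:complex}
A nonuniform equioverlapping measurement on $\C^d$ with $n$ outcomes satisfies
\begin{equation}
n\le\begin{cases}
4&\text{if }d=2,\\
7&\text{if }d=3,\\
(d-1)^2+1&\text{if }d\ge4.
\end{cases}
\end{equation}
\end{thm}
\begin{proof}
See Section~\ref{ssec:complex}.
\end{proof}

\begin{thm}\label{thm:real}
A nonuniform equioverlapping measurement on $\R^d$ with $n$ outcomes satisfies
\begin{equation}
n\le\max\left\{2d,\ \frac{d(d-1)}2+1\right\}.
\end{equation}
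\end{thm}
\begin{proof}
See Section~\ref{ssec:real}.
\end{proof}

\begin{rmk}
Over either field, and outside a few small dimensions, the bound is one more than Gerzon's bound in dimension $d-1$. Theorem~\ref{thm:complex} is sharp for $d=2$ and $d=3$, and Theorem~\ref{thm:real} is sharp for $d=7$; see Section~\ref{sec:examples}. We do not know whether Theorem~\ref{thm:complex} is sharp for any $d\ge4$.
\end{rmk}

\begin{cor}\label{cor:gap}
For $d\ge3$, every equioverlapping measurement on $\C^d$ with more than $d^2-d+1$ outcomes is a SIC.
\end{cor}
\begin{proof}
The measurement is uniform by Theorem~\ref{thm:complex}, so its vectors form an equiangular tight frame. The Gram matrix of the $E_x$ is then positive definite, so they are linearly independent and $n\le d^2$. Theorem~\ref{thm:fjm} gives $n=d^2$.
\end{proof}

The same objects were studied earlier by Turek and Cheon \cite{TC}, as scattering matrices on quantum graphs, under the name \emph{Hermitian unitary matrices with modular permutation symmetry}. In that language our bound is a restriction on the spectrum.

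\begin{cor}\label{cor:mps}
Let $U$ be a Hermitian unitary matrix of order $n\ge8$ whose off-diagonal entries all have the same nonzero modulus. If the diagonal of $U$ is not constant, then each of the eigenvalues $\pm1$ has multiplicity at least $1+\sqrt{n-1}$.
\end{cor}
\begin{proof}
Each of the projectors $(I\pm U)/2$ is the Gram matrix of the vectors of a nonuniform equioverlapping measurement on $\C^d$, where $d$ is its rank. We cannot have $d=1$, because $a_xa_y=b$ for all $x\ne y$ would force equal traces. Theorem~\ref{thm:complex} now gives $d\ge4$ and $n\le(d-1)^2+1$.
\end{proof}

\subsection{Methods and related work}\label{ssec:methods}

The Gram matrix of an operator basis determines a tensor identity for that basis. This is familiar from the description of SICs as $2$-designs \cite{Renes,Scott}, and it is developed systematically by Appleby, Fuchs, and Zhu \cite{AFZ}. For a semi-SIC, inverting the Gram matrix amounts to computing the dual basis, which is done in \cite{GGG}. We evaluate the resulting identity on the exterior square $\Lambda^2\K^d$, where the terms $E_x\otimes E_x$ vanish. What remains says that $R\otimes R$ is a nonzero scalar on $\Lambda^2\K^d$, for an operator $R$ that encodes the traces. This forces $R$ to be scalar when $d\ge3$. The last step is the linear algebra behind the classical Beez--Killing rigidity theorem for hypersurfaces \cite[Ch.~VII]{KN}.

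To bound the number of outcomes, we project suitable operators orthogonally onto the span of the $E_x$. Balla \cite{Balla} used such projections to bound the size of sets of equiangular lines. The new point here is that, apart from a few borderline cases, an effect of large trace has a tangent space that meets the span only in $0$. Corollary~\ref{cor:gap} relies on Theorem~\ref{thm:fjm}. The proofs of our other results are self-contained.

\subsection{Table of notation}

The symbols that are used in more than one section are listed below.

\begin{center}
\begin{tabular}{lll}
\toprule
Notation&Meaning&Definition\\
\midrule
$v_x$, $E_x$, $a_x$, $b$&vectors, effects, traces, common overlap&\ref{def:eom}\\
$\tau(L)$&tensor of a linear map on $\Herm(\K^d)$&\ref{def:tau}\\
$a$, $1-a$&light and heavy traces&\ref{def:heavy}\\
$k$, $\ell$&numbers of heavy and light vectors&\ref{def:heavy}\\
$m$, $s$&$d-k$ and $na-1$&\ref{def:heavy}\\
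$V'$&light space&\ref{def:light}\\
$w_x$, $w_\pm$, $\kappa$, $F$&weights and weighted frame operator&\ref{def:weights}\\
$\Span$, $\Pi$&span of the effects, and projection onto it&\ref{def:weights}\\
\bottomrule
\end{tabular}
\end{center}

\section{Exterior squares, traces, and projections}\label{sec:prelim}

This section collects the linear algebra used in the proofs. Section~\ref{sec:rigidity} needs only the first subsection.

\subsection{The exterior square}

For $\xi,\eta\in\K^d$ write $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$, and let $\Lambda^2\K^d$ be the span of these tensors. Then $(X\otimes X)(\xi\wedge\eta)=X\xi\wedge X\eta$ for every operator $X$.

\begin{defn}[Tensor of a linear map]\label{def:tau}
Let $\{B_i\}$ be an orthonormal basis of $\Herm(\K^d)$. For a real-linear map $L$ of $\Herm(\K^d)$ to itself, define an operator on $\K^d\otimes\K^d$ by
\begin{equation}
\tau(L)=\sum_iL(B_i)\otimes B_i.
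\end{equation}
\end{defn}

\begin{rmk}
The map $\tau$ is linear, and it takes $X\mapsto\Tr(BX)A$ to $A\otimes B$. In particular it does not depend on the basis.
\end{rmk}

\begin{lem}\label{lem:wedge}
Put $c_\C=1$ and $c_\R=1/2$.
\begin{enumerate}
\item If $E$ has rank at most one, then $E\otimes E$ vanishes on $\Lambda^2\K^d$.
\item The operator $\tau(\mathrm{id})$ acts on $\Lambda^2\K^d$ as the scalar $-c_\K$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement holds because $E\xi$ and $E\eta$ are linearly dependent. For the second, the completeness relation for an orthonormal basis reads
\begin{equation}
\sum_i(B_i)_{pq}(B_i)_{rt}=
\begin{cases}
\delta_{pt}\delta_{qr}&\text{if }\K=\C,\\
\frac12(\delta_{pt}\delta_{qr}+\delta_{pr}\delta_{qt})&\text{if }\K=\R.
\end{cases}
\end{equation}
The term $\delta_{pt}\delta_{qr}$ is the operator that exchanges the tensor factors, and it acts as $-1$ on $\Lambda^2\K^d$. The term $\delta_{pr}\delta_{qt}$ annihilates antisymmetric tensors.
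\end{proof}

\subsection{Heavy and light vectors}\label{ssec:heavy}

In an equioverlapping measurement we have $a_x=\sum_y\Tr(E_xE_y)=a_x^2+(n-1)b$. As observed in \cite{GGG}, the traces are therefore roots of one quadratic polynomial, whose two roots sum to $1$.

\begin{defn}[Heavy and light vectors; $a$, $k$, $\ell$, $m$, $s$]\label{def:heavy}
Write the two traces of a nonuniform equioverlapping measurement as $a$ and $1-a$, with $0<a<1/2$. The vector $v_x$ is \emph{light} if $a_x=a$ and \emph{heavy} if $a_x=1-a$. Let $k\ge1$ be the number of heavy vectors, and put
\begin{equation}
\ell=n-k,\qquad m=d-k,\qquad s=na-1.
\end{equation}
\end{defn}

The bounds in Theorems~\ref{thm:complex} and~\ref{thm:real} are all at least $2d$. So for the rest of this section, and in Sections~\ref{ssec:tangent}--\ref{ssec:mone}, we fix a nonuniform equioverlapping measurement on $\K^d$ with
\begin{equation}\label{eq:standing}
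n>2d.
\end{equation}
When $\K=\R$ we also regard it as a measurement on $\C^d$.

\begin{lem}\label{lem:params}
The integer $m$ is positive, and
\begin{gather}
b=\frac{a(1-a)}{n-1}>0,\qquad m=(n-2k)a=(\ell-k)a,\label{eq:bm}\\
s=m-1+2ka>0,\qquad a^2-b=\frac{as}{n-1}>0.\label{eq:s}
\end{gather}
\end{lem}
\begin{proof}
The formula for $b$ is the quadratic equation above. Taking the trace of $\sum_xE_x=I$ gives $d=k(1-a)+\ell a$, which is the formula for $m$. It follows that $n-2d=(n-2k)(1-2a)$. Thus \eqref{eq:standing} gives $n>2k$, and so $m>0$. Finally $na=m+2ka$, and the formula for $a^2-b$ follows by substitution.
\end{proof}

\begin{defn}[Light space]\label{def:light}
Fix an $m$-dimensional subspace $V'\subseteq\C^d$ orthogonal to all $k$ heavy vectors. If $\K=\R$, choose it to be spanned by real vectors. We call $V'$ the \emph{light space}.
\end{defn}

\subsection{Projection onto the span of the effects}\label{ssec:projection}

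We give the complex $d\times d$ matrices the Hilbert--Schmidt norm, $\|X\|^2=\Tr(X^\dagger X)$.

\begin{defn}[Weights; $\kappa$, $F$, $\Span$, $\Pi$]\label{def:weights}
Put
\begin{equation}
w_x=\frac1{a_x^2-b},\qquad\kappa=\Bigl(\frac1b+\sum_xw_x\Bigr)^{-1},\qquad F=\sum_xw_xE_x.
\end{equation}
Write $w_-$ and $w_+$ for the value of $w_x$ on light and heavy vectors respectively. Let $\Span$ be the complex span of the $E_x$, and let $\Pi$ be the orthogonal projection onto $\Span$.
\end{defn}

By Lemma~\ref{lem:params}, $\kappa>0$ and
\begin{equation}\label{eq:w}
0<w_+<w_-=\frac{n-1}{as}.
\end{equation}
If $H$ denotes the sum of the heavy effects, then
\begin{equation}\label{eq:F}
F=w_-I-(w_--w_+)H,\qquad\text{and so}\qquad Fz=w_-z\quad\text{for }z\in V'.
\end{equation}

\begin{lem}\label{lem:projection}
The $E_x$ are linearly independent. For every complex matrix $X$,
\begin{align}
\Pi X&=\sum_xw_x\Tr(E_xX)E_x-\kappa\Tr(FX)F,\label{eq:Pi}\\
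\|\Pi X\|^2&=\sum_xw_x|\Tr(E_xX)|^2-\kappa|\Tr(FX)|^2.\label{eq:norm}
\end{align}
\end{lem}
\begin{proof}
The Gram matrix $\Gamma_{xy}=\Tr(E_xE_y)=w_x^{-1}\delta_{xy}+b$ is positive definite. Direct multiplication shows that $(\Gamma^{-1})_{xy}=w_x\delta_{xy}-\kappa w_xw_y$. Substituting this in $\Pi X=\sum_{x,y}(\Gamma^{-1})_{xy}\Tr(E_yX)E_x$ gives \eqref{eq:Pi}, and pairing with $X$ gives \eqref{eq:norm}.
\end{proof}

\begin{cor}\label{cor:gauss}
Let $\{B_j\}$ be an orthonormal basis of the orthogonal complement of the $E_x$ in $\Herm(\C^d)$. For all $\xi,\eta\in\C^d$,
\begin{equation}\label{eq:gauss}
\kappa\,F\xi\wedge F\eta-\xi\wedge\eta=\sum_jB_j\xi\wedge B_j\eta.
\end{equation}
\end{cor}
\begin{proof}
By \eqref{eq:Pi}, $\tau(\mathrm{id})=\sum_xw_xE_x\otimes E_x-\kappa F\otimes F+\sum_jB_j\otimes B_j$. Apply both sides to $\xi\wedge\eta$ and use Lemma~\ref{lem:wedge}.
\end{proof}

\section{Proof of main theorems (1): Rigidity}\label{sec:rigidity}

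In this section the family is not assumed to sum to the identity. The results of Sections~\ref{ssec:heavy} and~\ref{ssec:projection} are therefore unavailable, and the numbers $a_x^2-b$ might vanish or be negative.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
There are more than $d$ nonzero vectors $v_x$, so $b>0$. Since the $E_x$ are a basis, there is a unique $R\in\Herm(\K^d)$ such that
\begin{equation}\label{eq:R}
\Tr(RE_x)=\sqrt b\qquad\text{for all }x,
\end{equation}
and $R\ne0$. Put $\epsilon_x=a_x^2-b$, and define linear maps on $\Herm(\K^d)$ by
\begin{equation}
M(X)=X-\Tr(RX)R,\qquad T(X)=\sum_{x\,:\,\epsilon_x\ne0}\epsilon_x^{-1}\Tr(E_xX)E_x.
\end{equation}
The equioverlapping condition says that $\Tr\bigl(E_xM(E_y)\bigr)=\epsilon_x\delta_{xy}$. Since the $E_x$ span $\Herm(\K^d)$, it follows that
\begin{equation}\label{eq:TM}
T(M(E_y))=E_y\quad\text{if }\epsilon_y\ne0,\qquad\qquad M(E_y)=0\quad\text{if }\epsilon_y=0.
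\end{equation}

\smallskip
\noindent\textbf{Step 1.} We show that no $\epsilon_y$ vanishes. Suppose that $\epsilon_y=0$. Then $E_y=\sqrt b\,R$ by \eqref{eq:TM}. By linear independence, $y$ is the only such index. Let $P$ be the orthogonal projector onto $v_y^\perp$, and identify $\Herm(v_y^\perp)$ with the operators $X\in\Herm(\K^d)$ such that $X=PXP$. For such an $X$ we have $\Tr(RX)=0$, so $M(X)=X$. Writing $X=\sum_x\lambda_xE_x$ and using \eqref{eq:TM}, we find
\begin{equation}
T(X)=T(M(X))=X-\lambda_yE_y.
\end{equation}
Compress this equation by $P$. With $E_x'=PE_xP$, the result is
\begin{equation}
X=\sum_{x\ne y}\epsilon_x^{-1}\Tr(E_x'X)E_x'\qquad\text{for all }X\in\Herm(v_y^\perp).
\end{equation}
So the identity map of $\Herm(v_y^\perp)$ has tensor $\sum_{x\ne y}\epsilon_x^{-1}E_x'\otimes E_x'$. By Lemma~\ref{lem:wedge}, this tensor acts on $\Lambda^2(v_y^\perp)$ both as $0$ and as $-c_\K$. That is impossible, because $\dim v_y^\perp=d-1\ge2$.

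\smallskip
\noindent\textbf{Step 2.} We show that $R$ is scalar. By Step~1 and \eqref{eq:TM}, the map $M$ is invertible with inverse $T$. Since $M(R)=\rho R$ with $\rho=1-\Tr(R^2)$, we have $\rho\ne0$, and
\begin{equation}\label{eq:Tinverse}
T(X)=M^{-1}(X)=X+\rho^{-1}\Tr(RX)R.
\end{equation}
Applying $\tau$ gives
\begin{equation}
\sum_x\epsilon_x^{-1}E_x\otimes E_x=\tau(\mathrm{id})+\rho^{-1}R\otimes R.
\end{equation}
By Lemma~\ref{lem:wedge}, $R\otimes R$ therefore acts on $\Lambda^2\K^d$ as the scalar $c_\K\rho$. In terms of the eigenvalues $r_1,\dots,r_d$ of $R$,
\begin{equation}\label{eq:rirj}
r_ir_j=c_\K\rho\ne0\qquad\text{for all }i\ne j.
\end{equation}
Given $i\ne j$, choose a third index $h$. Then $r_ir_h=r_jr_h\ne0$, so $r_i=r_j$. Hence $R=rI$ for some $r\ne0$.

\smallskip
Equation \eqref{eq:R} now gives $a_x=\sqrt b/r$ for every $x$, so the family is uniform. Consequently $T(I)$ is a nonzero multiple of $\sum_xE_x$. By \eqref{eq:Tinverse} it is also a multiple of $I$.
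\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisic}]
Apply Theorem~\ref{thm:rigidity} with $\K=\C$.
\end{proof}

\begin{rmk}
For $d=2$, \eqref{eq:rirj} is a single equation in $r_1$ and $r_2$. This leaves one free parameter, in agreement with the family found in \cite{GGG}.
\end{rmk}

\section{Proof of main theorems (2): Number of outcomes}\label{sec:outcomes}

We return to the setting of Section~\ref{ssec:heavy}. The main case is $s>2$, which we treat in Section~\ref{ssec:tangent}. If $s\le2$, then \eqref{eq:s} gives $m<3$. The two resulting cases, $m=2$ and $m=1$, are treated in Sections~\ref{ssec:mtwo} and~\ref{ssec:mone}.

\subsection{The tangent space at a heavy vector}\label{ssec:tangent}

\begin{lem}\label{lem:tangent}
Let $u$ be the normalization of a heavy vector, and let $\eta\perp u$. Then
\begin{equation}
\|\Pi(\eta u^\dagger)\|^2\le\frac{\|\eta\|^2}s,
\end{equation}
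with equality if $\eta\in V'$.
\end{lem}
\begin{proof}
Let $u=v_y/\sqrt{1-a}$. We have $\Tr(E_x\eta u^\dagger)=\la u,v_x\ra\la v_x,\eta\ra$. This vanishes for $x=y$, while for $x\ne y$
\begin{equation}
|\la u,v_x\ra|^2=\frac b{1-a}=\frac a{n-1}.
\end{equation}
Equations \eqref{eq:norm} and \eqref{eq:w} therefore give
\begin{equation}
\|\Pi(\eta u^\dagger)\|^2\le\frac a{n-1}\sum_xw_x|\la v_x,\eta\ra|^2\le\frac{aw_-}{n-1}\|\eta\|^2=\frac{\|\eta\|^2}s.
\end{equation}
If $\eta\in V'$, then $\Tr(F\eta u^\dagger)=w_-\la u,\eta\ra=0$ by \eqref{eq:F}, and only light vectors contribute to the sum. Both inequalities are then equalities.
\end{proof}

\begin{cor}\label{cor:slower}
We have $s\ge1$. If $\K=\R$, then $s\ge2$.
\end{cor}
\begin{proof}
Take a unit vector $\eta\in V'$. Then $1/s=\|\Pi(\eta u^\dagger)\|^2\le1$. If $\K=\R$, take $\eta$ real. By \eqref{eq:Pi}, the real matrices $\eta u^\dagger$ and $u\eta^\dagger$ then have the same projection. Their sum has squared norm $2$, so $4/s\le2$.
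\end{proof}

\begin{prop}\label{prop:main}
Suppose that $s>2$. Then $n\le(d-1)^2+1$ if $\K=\C$, and $n\le d(d-1)/2+1$ if $\K=\R$.
\end{prop}
\begin{proof}
With $u$ as in Lemma~\ref{lem:tangent}, consider the real subspace
\begin{equation}
\mathcal T=\{\eta u^\dagger+u\eta^\dagger:\eta\in\K^d,\ \eta\perp u\}\subseteq\Herm(\K^d).
\end{equation}
Its dimension is $2(d-1)$ if $\K=\C$ and $d-1$ if $\K=\R$. The projection $\Pi$ commutes with taking adjoints. So a nonzero element $X=\eta u^\dagger+u\eta^\dagger$ of $\mathcal T$ satisfies
\begin{equation}
\|\Pi X\|\le2\|\Pi(\eta u^\dagger)\|\le\frac{2\|\eta\|}{\sqrt s}<\sqrt2\,\|\eta\|=\|X\|.
\end{equation}
Hence $\mathcal T\cap\Span=\{0\}$. The $E_x$ are linearly independent, so $n\le\dim\Herm(\K^d)-\dim\mathcal T$. This is the stated bound.
\end{proof}

\subsection{A light space of dimension two}\label{ssec:mtwo}

\begin{lem}\label{lem:compress}
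We have
\begin{equation}\label{eq:compress}
\ell-m^2\le\frac as\cdot\frac{k(2\ell-k)(n-1)}\ell.
\end{equation}
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projector onto $V'$. In this proof $x$ ranges over the light vectors only. Put $D_x=E_x-PE_xP$. The coefficient vectors $\lambda\in\R^\ell$ with $\sum_x\lambda_xPE_xP=0$ form a subspace of dimension at least $\ell-m^2$. On that subspace,
\begin{equation}
\Bigl\|\sum_x\lambda_xD_x\Bigr\|^2=\Bigl\|\sum_x\lambda_xE_x\Bigr\|^2\ge(a^2-b)\sum_x\lambda_x^2.
\end{equation}
So the Gram matrix of the $D_x$, which is positive semidefinite, has trace at least $(\ell-m^2)(a^2-b)$.

On the other hand, $X\mapsto PXP$ is an orthogonal projection, so $\|D_x\|^2=a^2-\|Pv_x\|^4$. Also $\sum_x\|Pv_x\|^2=m$, because $P$ annihilates the heavy vectors. The Cauchy--Schwarz inequality and \eqref{eq:bm} give
\begin{equation}
\sum_x\|D_x\|^2\le\ell a^2-\frac{m^2}\ell=\frac{a^2k(2\ell-k)}\ell.
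\end{equation}
Divide by $a^2-b=as/(n-1)$.
\end{proof}

\begin{prop}\label{prop:mtwo}
If $m=2$ and $s\le2$, then $d=3$, $n=7$, and $s=9/5$.
\end{prop}
\begin{proof}
Here $a=2/(\ell-k)$ and $s=(\ell+3k)/(\ell-k)$. Thus $s\le2$ means that $\ell\ge5k$. Inequality \eqref{eq:compress} gives
\begin{equation}\label{eq:mtwo}
\ell-4\le\frac{2k(2\ell-k)}\ell\cdot\frac{\ell+k-1}{\ell+3k}<4k\cdot\frac{\ell+k-1}{\ell+3k}.
\end{equation}
The last fraction is less than $1$, so $\ell\le4k+3$. That fraction increases with $\ell$, so it is in fact at most $(5k+2)/(7k+3)<5/7$. Using \eqref{eq:mtwo} again, we obtain
\begin{equation}
5k\le\ell<4+\frac{20k}7.
\end{equation}
This forces $k=1$ and $\ell\le6$. Hence $d=3$ and $n\le7$. By \eqref{eq:standing} we have $n=7$, and then $s=9/5$.
\end{proof}

\subsection{A light space of dimension one}\label{ssec:mone}

\begin{lem}\label{lem:column}
If $m=1$ and $d\ge3$, then
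\begin{equation}\label{eq:column}
aw_--\kappa w_-^2<d.
\end{equation}
\end{lem}
\begin{proof}
Let $z$ be a unit vector spanning $V'$, and let $e_1,\dots,e_d$ be an orthonormal basis of $\C^d$. By \eqref{eq:norm} and \eqref{eq:F},
\begin{equation}
\sum_{i=1}^d\|\Pi(e_iz^\dagger)\|^2=\sum_xw_xa_x|\la z,v_x\ra|^2-\kappa\|Fz\|^2=aw_--\kappa w_-^2.
\end{equation}
Each term on the left is at most $1$, so it remains to exclude equality in \eqref{eq:column}.

Suppose that equality holds. Then every $e_iz^\dagger$ lies in $\Span$, so the operators $B_j$ of Corollary~\ref{cor:gauss} satisfy $B_jz=0$. Taking $\xi=z$ in \eqref{eq:gauss} gives
\begin{equation}
z\wedge(\kappa w_-F\eta-\eta)=0\qquad\text{for all }\eta\in\C^d.
\end{equation}
Since $F$ preserves $z^\perp$, it follows that $F$ is scalar on $z^\perp$. By \eqref{eq:F}, so is the sum $H$ of the heavy effects. The $k$ heavy vectors therefore form a tight frame for the space $z^\perp$, whose dimension is $d-1=k$. Such a frame is an orthogonal basis. As $k\ge2$, this contradicts $b>0$.
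\end{proof}

\begin{prop}\label{prop:mone}
If $m=1$, then $n\le4(d-1)$. Moreover, $n\le7$ if $d=3$, and $n\le10$ if $d=4$.
\end{prop}
\begin{proof}
Here $k=d-1$, $a=1/(n-2k)$, and $s=2k/(n-2k)$. So the inequality $s\ge1$ of Corollary~\ref{cor:slower} says that $n\le4k$. For the second statement we must exclude three pairs $(d,n)$. Their parameters, computed from Lemma~\ref{lem:params} and Definition~\ref{def:weights}, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccccccc}
\toprule
$(d,n)$&$k$&$\ell$&$a$&$b$&$w_-$&$w_+$&$\kappa w_-^2$&$aw_--\kappa w_-^2$\\
\midrule
$(3,8)$&$2$&$6$&$1/4$&$3/112$&$28$&$28/15$&$15/4$&$13/4$\\
$(4,11)$&$3$&$8$&$1/5$&$2/125$&$125/3$&$125/78$&$13/3$&$4$\\
$(4,12)$&$3$&$9$&$1/6$&$5/396$&$66$&$22/15$&$45/7$&$32/7$\\
\bottomrule
\end{tabular}
\end{center}
In each row the last entry is at least $d$, contrary to Lemma~\ref{lem:column}.
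\end{proof}

\subsection{The complex bound}\label{ssec:complex}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We may assume \eqref{eq:standing}. If $s>2$, then Proposition~\ref{prop:main} gives $n\le(d-1)^2+1$, which suffices in every dimension. Otherwise $m\in\{1,2\}$. If $m=2$, then $(d,n)=(3,7)$ by Proposition~\ref{prop:mtwo}. If $m=1$, then Proposition~\ref{prop:mone} gives the required bounds $4$, $7$, $10$ for $d=2$, $3$, $4$. For $d\ge5$ it gives $n\le4(d-1)\le(d-1)^2$.
\end{proof}

\subsection{The real bound}\label{ssec:real}

The real case needs one more ingredient, an integrality condition of the kind used for real matrices in \cite{TC}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Again we may assume \eqref{eq:standing}. By Corollary~\ref{cor:slower} and Proposition~\ref{prop:main}, it suffices to exclude $s=2$. Suppose that $s=2$. Then $m\ne2$ by Proposition~\ref{prop:mtwo}, so $m=1$. Lemma~\ref{lem:params} gives $a=1/k$ and $n=3k$, and \eqref{eq:standing} gives $k\ge3$.

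Let $v_x$ and $v_y$ be light vectors with $x\ne y$. From $\sum_tE_t=I$ we get
\begin{equation}
(1-2a)\la v_x,v_y\ra=\sum_{t\ne x,y}\la v_x,v_t\ra\la v_t,v_y\ra.
\end{equation}
All the inner products here equal $\pm\sqrt b$. So $J=(1-2a)/\sqrt b$ is a sum of $n-2$ signs, and
\begin{equation}
J^2=\frac{(k-2)^2(3k-1)}{k-1}
\end{equation}
is an integer. The numerator is congruent to $2$ modulo $k-1$, so $k=3$. But then $J=2$, whereas a sum of $n-2=7$ signs is odd.
\end{proof}

\section{Examples and a remaining question}\label{sec:examples}

The qubit semi-SICs of \cite{GGG} attain the bound of Theorem~\ref{thm:complex} for $d=2$. The next two examples give the other cases of equality mentioned in the introduction. They are included only to establish sharpness, and we make no claim of priority for them; compare \cite{TC,ZGFLL}.

\begin{example}[Seven outcomes on $\C^3$]\label{ex:qutrit}
Let $\omega=e^{2\pi i/3}$, and take the vectors
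\begin{equation}
h=(3,0,0),\qquad p_j=(1,\,2\omega^j,\,\omega^{-j}),\qquad q_j=(1,\,-\omega^j,\,-2\omega^{-j}),
\end{equation}
for $j=0,1,2$. Then $\la h,p_j\ra=\la h,q_j\ra=3$. For $i\ne j$ we have $\la p_i,p_j\ra=3\omega^{j-i}$ and $\la q_i,q_j\ra=3\omega^{i-j}$. For all $i$ and $j$,
\begin{equation}
\la p_i,q_j\ra=1-2\omega^{j-i}-2\omega^{i-j}=\pm3.
\end{equation}
The sum of the seven rank-one operators is $15I$. Dividing the vectors by $\sqrt{15}$ gives an equioverlapping measurement with one effect of trace $3/5$ and six of trace $2/5$. This is the case left by Proposition~\ref{prop:mtwo}.
\end{example}

\begin{example}[Twenty-two outcomes on $\R^7$]\label{ex:real}
Let $e_1,\dots,e_7$ be the standard basis, let $\mathbf 1=\sum_ie_i$, and put $c=(\sqrt2-4)/14$. Then $7c^2+4c=-1/2$ and $2+7c=1/\sqrt2$. Take the vectors
\begin{equation}
h=\frac1{\sqrt2}\mathbf 1,\qquad p_{ij}=e_i+e_j+c\mathbf 1\quad(1\le i<j\le7).
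\end{equation}
We have $\la p_{ij},p_{i'j'}\ra=|\{i,j\}\cap\{i',j'\}|-\frac12$ and $\la h,p_{ij}\ra=\frac12$. So distinct vectors have inner product $\pm\frac12$. The sum of the rank-one operators commutes with coordinate permutations. It equals $5$ on $\mathbf 1^\perp$, since $\sum_{i<j}(\xi_i+\xi_j)^2=5\|\xi\|^2$ there. On $\mathbf 1$ it equals $\frac{21}{14}+\frac72=5$. Dividing the vectors by $\sqrt5$ gives an equioverlapping measurement with traces $7/10$ and $3/10$, and with $22=7\cdot6/2+1$ outcomes.
\end{example}

Example~\ref{ex:real} has $s=28/5$, so the dimension count in Proposition~\ref{prop:main} can be exact. However, we know of no infinite family that comes close to it, and our methods leave the following question open.

\begin{question}
Does the largest number of outcomes of a nonuniform equioverlapping measurement on $\C^d$ grow quadratically with $d$?
\end{question}

\end{document}
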